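\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Trotter's Product Formula for Monotone Operators on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which configurations of domains guarantee Trotter's product formula for two maximal monotone operators on $\R^n$. The formula can fail in the plane, even for operators that are cyclically monotone of any prescribed finite order. Thus the Kato--Masuda theorem for subdifferentials does not extend to these operators. We also show that the products can converge to a semigroup other than the one generated by the variational sum.
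\end{abstract}

\section{Introduction}

A set-valued operator $A$ on a Hilbert space, identified with its graph, is \emph{monotone} if $\ip{a-a'}{z-z'}\ge0$ for all $(z,a),(z',a')\in A$. It is \emph{maximal monotone} if it has no proper monotone extension. In that case $\overline{\dom A}$ is convex, and the inclusion $u'+Au\ni0$ generates a semigroup of contractions on this set. Let $S_A(t)$ denote the nearest point projection onto $\overline{\dom A}$ followed by this semigroup. For the normal cone operator $\NC_C$ of a closed convex set $C$, this is just the projection $P_C$. Given two maximal monotone operators whose domains meet, Trotter's problem \cite{T} is to decide whether the products
\begin{equation}\label{prod}
\Pi_k(t)z=\bigl(S_B(t/k)\,S_A(t/k)\bigr)^kz
\end{equation}
converge as $k\to\infty$, at least for $z\in\dom A\cap\dom B$, and to identify the limit.

Kato and Masuda \cite{KM} proved in 1978 that they always converge when $A$ and $B$ are subdifferentials of convex functions, however the two domains are placed. Their result leaves the question of whether convex potentials are really needed. One might hope to replace them by finite dimensionality, or by the following approximate form of the gradient structure.

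\begin{definition}
Let $N\ge2$. An operator $A$ is \emph{$N$-cyclically monotone} if
$\sum_{i=1}^N\ip{a_i}{z_i-z_{i+1}}\ge0$
whenever $(z_i,a_i)\in A$, the indices being read modulo $N$.
\end{definition}

For $N=2$ this is monotonicity, and the condition becomes stronger as $N$ grows. A maximal monotone operator satisfies it for every $N$ exactly when it is a subdifferential \cite{R}. We show that the two hypotheses do not suffice even together, and we find the exact condition on the domains under which \eqref{prod} must converge. We write $\ri$ for relative interior.

\begin{theorem}\label{main}
Let $C,D\subseteq\R^n$ be closed and convex, and let $E$ be a nonempty closed subset of $K=C\cap D$.

{\rm(a)} Suppose that $\ri C\cap\ri D\ne\emptyset$ or that $E=K$. Let $A,B$ be maximal monotone operators with $\overline{\dom A}=C$, $\overline{\dom B}=D$ and $E\subseteq\overline{\dom A\cap\dom B}$. Then $A+B$ has exactly one maximal monotone extension $M$ with domain in $K$, and $\Pi_k(t)z\to S_M(t)z$ for all $z\in K$ and $t>0$.

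{\rm(b)} Suppose that $\ri C\cap\ri D=\emptyset$ and $E\ne K$, and let $N\ge2$. Then there are maximal monotone, $N$-cyclically monotone operators $A,B$ with $\overline{\dom A}=C$, $\overline{\dom B}=D$ and $E\subseteq\dom A\cap\dom B$, and a point $z_0\in E$, such that $\Pi_k(t)z_0$ diverges for every $t>0$. One of the two operators can be taken to be a normal cone.
\end{theorem}

Both parts use Minty's correspondence between maximal monotone operators and $1$-Lipschitz maps \cite{M}, and the compactness that comes with it; see also Alberti and Ambrosio \cite{AA}. The new ingredient is a boundary layer. It changes the tangential values of a monotone field on a supporting hyperplane by a fixed amount, while moving the graph of the operator arbitrarily little. A Baire category argument then gives divergence.

For linear operators, Kato \cite{K} proved the product formula for any two nonnegative self-adjoint operators, and an addendum to his paper, due to Simon, covers closed sectorial forms. The theorem of Kato and Masuda, complemented by Reich \cite{Re}, is the nonlinear version of the self-adjoint case. By a result of Asplund \cite{As}, a linear map is $N$-cyclically monotone exactly when its numerical range lies in the sector $|\arg\zeta|\le\pi/N$. Part (b) therefore shows that the sectorial case has no corresponding nonlinear version, however small the angle.

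For general maximal monotone operators, Brezis and Pazy \cite{BP} and Kobayashi \cite{Ko} proved the formula when $A+B$ is maximal and the resolvents of $A$ and $B$ preserve a closed convex subset of $K$. Part (a) adapts their method and removes these assumptions in $\R^n$, provided the common domain is dense in $K$. Linear counterexamples are known in infinite dimensions: see Chernoff \cite{C} for unitary groups, and Kurtz and Pierre \cite{KP} for accretive operators on a Banach space. We know of no earlier counterexample in finite dimensions, or with $3$-cyclically monotone operators in any Hilbert space.

There is also the question of the limit. Attouch, Baillon and Th\'era \cite{ABT} introduced a \emph{variational sum} of $A$ and $B$, which generates the limit of \eqref{prod} in the settings of \cite{BP,KM,Ko}. We show that this identification fails in general, even when the variational sum is maximal monotone and the products converge.

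Section 2 contains the proof of Theorem \ref{main}. Section 3 gives an explicit planar example, and shows that generically every contraction semigroup on $K$ with a given rest point is a subsequential limit. The variational sum is treated in Section 4.

\section{Convergence and Divergence of Trotter Products}

By Minty's theorem, $A\mapsto J_A=(I+A)^{-1}$ is a bijection from the maximal monotone operators on $\R^n$ onto the maps $J:\R^n\to\R^n$ for which $2J-I$ is $1$-Lipschitz. The graph of $A$ is $\{(J_Aw,w-J_Aw):w\in\R^n\}$. We write $A_j\to A$ if $J_{A_j}\to J_A$ locally uniformly, and we fix a metric $d$ for this convergence. If $A_j\to A$, then $A$ consists precisely of the limits of sequences $(z_j,a_j)\in A_j$. By the Arzel\`a--Ascoli theorem, a family of maximal monotone operators whose graphs all meet one bounded set is relatively compact.

We use the following standard facts, from \cite[Chapters I--IV]{B} and \cite[Chapter 12]{RW}.

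\begin{itemize}
\item[(F1)] A monotone operator with domain in a closed convex set $Z$ has a maximal monotone extension with domain in $Z$. If $F:Z\to\R^n$ is continuous and monotone, then $F+\NC_Z$ is maximal monotone. If $A$ is maximal monotone, then $\ri\overline{\dom A}\subseteq\dom A$.
\item[(F2)] If $A$ is maximal monotone and $(z,a)\in A$, then $|S_A(\tau)z-z|\le\tau|a|$, and for every $v\in\R^n$,
\[
|S_A(\tau)v-z|^2\le|v-z|^2-2\int_0^\tau\ip{a}{S_A(s)v-z}\,ds.
\]
\item[(F3)] If $A_j\to A$, $z_j\in\overline{\dom A_j}$ and $z_j\to z\in\overline{\dom A}$, then $S_{A_j}(t)z_j\to S_A(t)z$ locally uniformly in $t\ge0$.
\item[(F4)] If $T:\R^n\to\R^n$ is $1$-Lipschitz and $\tau>0$, then $G=(I-T)/\tau$ is maximal monotone and $|T^kz-S_G(k\tau)z|\le\sqrt k\,\tau|Gz|$.
\end{itemize}

Our first lemma will serve to identify limits.

\begin{lemma}\label{ext}
Let $Q$ be a monotone operator whose domain is a dense subset of a nonempty closed convex set $Z$. Then $Q$ has exactly one maximal monotone extension $\widehat Q$ with domain in $Z$. If $Q$ is $N$-cyclically monotone, so is $\widehat Q$.
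\end{lemma}

\begin{proof}
Let $\widehat Q$ be the set of $(z,a)\in Z\times\R^n$ with $\ip{a-c}{z-w}\ge0$ for all $(w,c)\in Q$. It contains every monotone extension of $Q$ with domain in $Z$. By (F1), it suffices to show that $\widehat Q$ inherits $N$-cyclic monotonicity from $Q$, for each $N\ge2$.

Translate so that $0\in\ri Z$. Only the components of the values along the span of $Z$ matter, so we may assume that $Z$ has interior. Then $Q$ is bounded near each interior point $w$ of $Z$. Otherwise, a limit of normalized values would be a unit vector $\xi$ with $\ip{\xi}{w-w'}\ge0$ for all $w'\in Z$. Replacing $Q$ by its closure, we may thus assume that $\dom Q$ contains the interior of $Z$.

Take $(z_i,a_i)\in\widehat Q$, $i\in\mathbf Z/N\mathbf Z$. For $\eta>0$ put
\[
w_i=\sum_{r\ge0}\frac{\eta^r}{(1+\eta+\eta^2)^{r+1}}\,z_{i+r},
\qquad\text{so that}\qquad
z_i-w_i=\eta(w_i-w_{i+1}+\eta w_i).
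\]
The coefficients add up to $(1+\eta^2)^{-1}<1$, so $w_i$ is interior to $Z$. With $c_i\in Qw_i$ and $c\in Q0$ we obtain
\[
\sum_i\ip{a_i}{w_i-w_{i+1}+\eta w_i}
\ge\sum_i\ip{c_i}{w_i-w_{i+1}+\eta w_i}
\ge\eta\sum_i\ip{c}{w_i}.
\]
As $\eta\to0$ we have $w_i\to z_i$, and the required inequality follows.
\end{proof}

Compactness and Lemma \ref{ext} give a test for convergence.

\begin{itemize}
\item[$(*)$] Let $Q$ and $Z$ be as in the lemma, and let the $A_j$ be maximal monotone. Suppose that each point of $Q$ is the limit of a sequence $(z_j,a_j)\in A_j$, and that every cluster point of $(A_j)$ has domain in $Z$. Then $A_j\to\widehat Q$.
\end{itemize}

The next lemma is the nonlinear Chernoff theorem of Brezis and Pazy \cite{BP}, in the sequential form that we need.

\begin{lemma}\label{chernoff}
Let $T_j:\R^n\to\R^n$ be $1$-Lipschitz. Suppose that $\tau_j\to0$, $k_j\tau_j\to t$ and $G_j=(I-T_j)/\tau_j\to M$. Then $T_j^{k_j}z\to S_M(t)z$ for every $z\in\overline{\dom M}$.
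\end{lemma}

\begin{proof}
The maps $T_j^{k_j}$ and $S_M(t)$ are $1$-Lipschitz, so we may take $z\in\dom M$. Choose $z_j\to z$ with $G_jz_j$ bounded. Then $T_j^{k_j}z_j-S_{G_j}(k_j\tau_j)z_j\to0$ by (F4), and $S_{G_j}(k_j\tau_j)z_j\to S_M(t)z$ by (F3).
\end{proof}

Given $A$ and $B$, we write from now on
\[
T_\tau=S_B(\tau)S_A(\tau),\qquad G_\tau=(I-T_\tau)/\tau .
\]

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $\ri C\cap\ri D$ is nonempty, it is dense in $K$, and it lies in $\dom A\cap\dom B$ by (F1). So under either hypothesis $\dom(A+B)$ is dense in $K$, and Lemma \ref{ext} provides $M$. By Lemma \ref{chernoff} it is enough to prove that $G_\tau\to M$ as $\tau\to0$.

Let $(z,a)\in A$ and $(z,b)\in B$. By (F2), $|G_\tau z|\le|a|+|b|$, so the family $(G_\tau)$ is relatively compact. Suppose that $G_{\tau_j}\to M'$ with $\tau_j\to0$. Given $(v,c)\in M'$, choose $v_j\to v$ with $c_j=G_{\tau_j}v_j\to c$. Passing to the limit in $T_{\tau_j}v_j=v_j-\tau_jc_j$ gives $P_DP_Cv=v$. Since $z\in K$,
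\[
|v-z|^2\le|P_Cv-z|^2\le|v-z|^2-|v-P_Cv|^2 .
\]
Hence $v\in K$, and so $\dom M'\subseteq K$. Applying (F2) to both factors of $T_{\tau_j}$,
\begin{multline*}
|v_j-\tau_jc_j-z|^2-|v_j-z|^2\\
\le-2\int_0^{\tau_j}\Bigl(\ip{a}{S_A(s)v_j-z}+\ip{b}{S_B(s)S_A(\tau_j)v_j-z}\Bigr)ds .
\end{multline*}
As $v\in K$, both trajectories in the integrand tend uniformly to $v$. Dividing by $2\tau_j$ and passing to the limit, we find $\ip{c-a-b}{v-z}\ge0$. By maximality $(z,a+b)\in M'$. Thus $M'$ extends $A+B$, and $M'=M$.
\end{proof}

We record a special case of what was just proved. If $F$ is continuous and monotone on $C$, and $K\neq\emptyset$, then
\begin{equation}\label{special}
A=F+\NC_C,\quad B=\NC_D\qquad\Longrightarrow\qquad G_\tau\to F+\NC_K .
\end{equation}
Indeed, $F+\NC_K$ is a maximal monotone extension of $A+B$ with domain $K$.

The plan for part (b) is to show that the limit in \eqref{special} depends discontinuously on $A$. The following lemma turns such discontinuity into divergence.

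\begin{lemma}\label{baire}
Let $B=\NC_D$. Let $p\mapsto A_p$ be a continuous map from a compact metric space into the maximal monotone operators with domain in $C$, and let $G^p_\tau$ correspond to the pair $A_p,B$. Let $\mathcal M$ be a nonempty countable set of maximal monotone operators. Suppose that for each $M\in\mathcal M$ there is a dense set of $p$ such that
\begin{equation}\label{good}
\dom A_p=C\qquad\text{and}\qquad G^p_\tau\to M\quad\text{as }\tau\to0 .
\end{equation}
Then for a residual set of $p$ we have $\overline{\dom A_p}=C$, and for every $t>0$ each element of $\overline{\mathcal M}$ is a cluster point of the sequence $(G^p_{t/k})_{k\ge1}$.
\end{lemma}

\begin{proof}
For $M\in\mathcal M$ and $j\ge1$, consider the $p$ for which there is $\tau\in(0,1/j)$ with $d(G^p_s,M)<1/j$ for all $s\in[\tau,2\tau]$. Let $U_{M,j}$ be the interior of this set. We claim that it contains every $p$ satisfying \eqref{good}, and hence is dense.

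For such a $p$, choose $\tau<1/j$ with $d(G^p_s,M)<1/j$ for all $s\le2\tau$. If $p\notin U_{M,j}$, there are $p_i\to p$ and $s_i\to s$ in $[\tau,2\tau]$ with $d(G^{p_i}_{s_i},M)\ge1/j$. The sets $C_i=\overline{\dom A_{p_i}}$ lie in $C$, and each point of $C$ is a limit of points of $C_i$. Therefore $P_{C_i}z\to P_Cz$ for every $z$, and (F3) gives $S_{A_{p_i}}(s_i)z\to S_{A_p}(s)z$. So $G^{p_i}_{s_i}\to G^p_s$ pointwise, and hence in the metric $d$ by $(*)$. This contradiction proves the claim.

For each ball $O$ of a countable base of $\R^n$ with $O\cap C\ne\emptyset$, the set of $p$ with $O\cap\dom A_p\ne\emptyset$ is also open and dense. Take $p$ in all these sets and in all the $U_{M,j}$. Then $\overline{\dom A_p}=C$. When $2\tau\le t$, the interval $[\tau,2\tau]$ contains a number $t/k$. Thus each $M\in\mathcal M$ is a cluster point of $(G^p_{t/k})$. The set of cluster points is closed, which completes the proof.
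\end{proof}

We now construct the boundary layer. A tangential field that varies with the distance $y$ to a hyperplane will be kept monotone by a normal field which grows as $y\to0$.

\begin{definition}
Let $g:(0,\infty)\to[0,\infty)$ be nonincreasing. We say that $g$ \emph{controls} a function $f$ if
\begin{equation}\label{control}
|f(y')-f(y)|^2\le(y'-y)\bigl(g(y)-g(y')\bigr)\qquad(0<y<y').
\end{equation}
We call $g$ a \emph{barrier} if it is convex, satisfies $yg(y)\le1$, and controls its own primitive.
\end{definition}

For locally Lipschitz functions, \eqref{control} follows from $(f')^2\le-g'$ by the Cauchy--Schwarz inequality. In particular $1/y$ is a barrier. The pairs $(f,g)$ satisfying \eqref{control} form a convex set, and so do the barriers.

\begin{lemma}\label{layer}
Let $e_1,\dots,e_m\in\R^n$ be orthonormal, and write $y_j=\ip{z}{e_j}$. Let $g_1,\dots,g_m$ be barriers, and let $h:(0,\infty)^m\to[-1,1]$ be controlled by $g_j$ in its $j$th variable, for each $j$. Let $P$ be an orthogonal projection, and let $V:\R^n\to\R^n$ be $1$-Lipschitz with $V=P\circ V\circ P$. Define
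\[
W(z)=h(y)V(z)-|V(z)|^2\sum_{j=1}^mg_j(y_j)e_j
\]
where all $y_j>0$, and put $W(z)=0$ where all $y_j\ge0$ and $V(z)=0$. Then $P+\eps W$ is $N$-cyclically monotone for $\eps=1/(10mN^4)$.
\end{lemma}

\begin{proof}
Take $z_1,\dots,z_N\in\dom W$, and let $r$ be the diameter of the set $\{Pz_i\}$. The closed polygon with vertices $Pz_i$ has length at least $2r$, so
\[
\sum_i\ip{Pz_i}{z_i-z_{i+1}}=\frac12\sum_i|Pz_i-Pz_{i+1}|^2\ge\frac{2r^2}{N}.
\]
It therefore suffices to prove that $\Sigma=\sum_i\ip{W(z_i)}{z_i-z_{i+1}}\ge-20mN^3r^2$.

Let $y_{j,i}$, $h_i$ and $V_i$ be the values at $z_i$, and put $\sigma=\max_i|V_i|$. Then $\Sigma=\Sigma_0+\Sigma_1+\dots+\Sigma_m$, where
\[
\Sigma_0=\sum_i\ip{h_iV_i}{z_i-z_{i+1}},\qquad
\Sigma_j=\sum_i|V_i|^2g_j(y_{j,i})(y_{j,i+1}-y_{j,i}),
\]
and terms with $V_i=0$ are omitted. If $\sigma\le2r$, then $\Sigma_0\ge-2Nr^2$, and $\Sigma_j\ge-4Nr^2$ because $yg_j(y)\le1$. This settles that case.

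Suppose that $\sigma>2r$. Then $|V_i|\ge\sigma-r>\sigma/2$, so every $y_{j,i}$ is positive. Fix $j$, let $\Phi$ be a primitive of $g_j$, and set
\[
\Delta_i=g_j(y_{j,i})(y_{j,i+1}-y_{j,i})-\Phi(y_{j,i+1})+\Phi(y_{j,i})\ge0,
\qquad R_j^2=\sum_i\Delta_i ,
\]
with $R_j\ge0$. If $y_{j,i}<y_{j,i+1}$, the trapezoid bound for the integral of the convex function $g_j$ gives
\[
(y_{j,i+1}-y_{j,i})\bigl(g_j(y_{j,i})-g_j(y_{j,i+1})\bigr)\le2\Delta_i .
\]
Thus a function controlled by $g_j$ oscillates by at most $\sqrt{2\Delta_i}$ on $[y_{j,i},y_{j,i+1}]$. The cycle must climb from its lowest level to its highest, so these intervals cover the range between the two levels. On that range the oscillation is consequently at most $\sum_i\sqrt{2\Delta_i}\le\sqrt{2N}R_j$.

Apply this first to $\Phi$. Its increments around the cycle add up to zero, and $0\le\sigma^2-|V_i|^2\le2\sigma r$. Hence
\begin{align*}
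\Sigma_j&=\sum_i|V_i|^2\Delta_i+\sum_i\bigl(|V_i|^2-\sigma^2\bigr)\bigl(\Phi(y_{j,i+1})-\Phi(y_{j,i})\bigr)\\
&\ge\tfrac14\sigma^2R_j^2-2N\sqrt{2N}\,r\sigma R_j .
\end{align*}
Applying it to $h$, one variable at a time, gives $|h_i-h_1|\le\sqrt{2N}\sum_jR_j$. Since the $V_i$ lie in the range of $P$,
\[
\Sigma_0=\sum_i\ip{h_iV_i-h_1V_1}{z_i-z_{i+1}}\ge-Nr\Bigl(r+\sigma\sqrt{2N}\sum_jR_j\Bigr).
\]
Adding these estimates and completing squares,
\[
\Sigma\ge-Nr^2+\sum_{j=1}^m\Bigl(\tfrac14\sigma^2R_j^2-3N\sqrt{2N}\,r\sigma R_j\Bigr)\ge-(N+18mN^3)r^2 .\qedhere
\]
\end{proof}

The last ingredient is the logarithmic cut-off familiar from capacity estimates. For $0<\delta<1$ and $y\ge0$, put $\ell=\log(1/\sqrt\delta)$ and
\begin{equation}\label{cutoff}
\theta_\delta(y)=\frac1\ell\Bigl(\log\frac{\sqrt\delta}{y+\delta}\Bigr)_+,
\qquad
\gamma_\delta(y)=\Bigl(\frac1{y+\delta}-\frac1{\sqrt\delta}\Bigr)_+ .
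\end{equation}
Both functions are Lipschitz and vanish for $y\ge\sqrt\delta$. Moreover $0\le\theta_\delta\le\theta_\delta(0)=1$, and almost everywhere
\begin{equation}\label{cutoff2}
\gamma_\delta^2\le-\gamma_\delta'=(\ell\theta_\delta')^2 .
\end{equation}
So $\gamma_\delta$ is a barrier, and it controls $\ell\theta_\delta$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Choose $q\in K\setminus E$, and let $z_0$ be a point of $E$ nearest to $q$. Translate so that $z_0=0$. The map $V(z)=\dist(z,E)\,q/|q|$ is $1$-Lipschitz and vanishes on $E$. It satisfies $V(z)=z$ on the segment $[0,q]\subseteq K$.

Since their relative interiors are disjoint, $C$ and $D$ are separated by a hyperplane that does not contain both of them \cite[Theorem 11.3]{R}. Both \eqref{special} and Lemma \ref{baire} hold, with the same proofs, if the two factors of $T_\tau$ are interchanged. We may therefore assume that there is a unit vector $e$ such that, with $y=\ip ze$,
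\begin{equation}\label{sep}
C\subseteq\{y\ge0\},\qquad D\subseteq\{y\le0\},\qquad C_+=C\cap\{y>0\}\ne\emptyset .
\end{equation}
Then $C_+$ is dense in $C$, and $K\subseteq\{y=0\}$. Take $B=\NC_D$, which is $N$-cyclically monotone for every $N$.

Let $\mathcal P$ be the set of pairs $p=(h,g)$ in which $g$ is a barrier and $h:(0,\infty)\to[-1,1]$ is controlled by $g$. Give $\mathcal P$ the topology of locally uniform convergence on $(0,\infty)$. Barriers are convex and locally uniformly bounded, hence locally equi-Lipschitz. By \eqref{control}, the functions they control are locally equi-Lipschitz too. The defining conditions are closed, so $\mathcal P$ is compact and metrizable.

Let $\eps=1/(10N^4)$, and define $F_p$ on $C_+\cup E$ by
\[
F_p(z)=z-q+\eps\bigl(h(y)V(z)-|V(z)|^2g(y)e\bigr)\ \text{ on }C_+,
\qquad F_p(z)=z-q\ \text{ on }E .
\]
Lemma \ref{layer}, with $m=1$ and $P=I$, shows that $F_p$ is $N$-cyclically monotone. By Lemma \ref{ext}, so is its maximal monotone extension $A_p$ with domain in $C$. The map $p\mapsto A_p$ is continuous by $(*)$.

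For $c\in\{0,1\}$, let $\mathcal P_c$ consist of the pairs that extend continuously to $y=0$ with $h(0)=c$. For $p\in\mathcal P_c$, the field $F_p$ extends continuously to $C$, and $A_p=F_p+\NC_C$. Multiples of $e$ are absorbed by $\NC_K$, so \eqref{special} gives
\[
G^p_\tau\to M_c=I-q+\eps cV+\NC_K .
\]

We claim that both $\mathcal P_0$ and $\mathcal P_1$ are dense. Given $(h,g)\in\mathcal P$ and $0<\eta<1$, put $\beta=c-(1-\eta)h(\eta)$. Choose $\delta<\eta$ so small that $\eta\ell\ge2\ge|\beta|$. By convexity,
\[
\tilde g(y)=(1-\eta)g(y+\eta)+\eta\gamma_\delta(y)
\]
is a barrier, and it controls $(1-\eta)h(y+\eta)+\beta\theta_\delta(y)$. Let $\tilde h$ be the latter function truncated to $[-1,1]$. Truncation preserves \eqref{control}, so $(\tilde h,\tilde g)\in\mathcal P_c$. These pairs tend to $(h,g)$ as $\eta\to0$, which proves the claim.

Lemma \ref{baire} now gives $p\in\mathcal P$ such that, for every $t>0$, both $M_0$ and $M_1$ are cluster points of $(G^p_{t/k})$. Take $A=A_p$. By Lemma \ref{chernoff}, both $S_{M_0}(t)0$ and $S_{M_1}(t)0$ are cluster points of $\Pi_k(t)0$. The curve
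\[
u_c(t)=q\int_0^t\exp\bigl(-(1+\eps c)s\bigr)\,ds
\]
stays in $[0,q]$ and solves $u_c'=q-u_c-\eps cV(u_c)$, so it equals $S_{M_c}(t)0$. Since $u_0(t)\ne u_1(t)$ for every $t>0$, the products diverge.
\end{proof}

\begin{remark}
Suppose that $K$ has more than one point. Taking $E=\{z_0\}$ shows that divergence can be arranged at any prescribed $z_0\in K$ whenever the relative interiors of $C$ and $D$ are disjoint. On the line, two intervals that share more than one point have a common interior point, so the formula always holds on $K$. The first dimension in which it fails is therefore two.
\end{remark}

\section{Examples and Discussion}

When $C$ is a half-plane and $D$ is its boundary, the category argument can be replaced by a formula. The only projection that acts in this example is linear.

\begin{example}
Let $L=\R\times\{0\}\subseteq\R^2$, $B=\NC_L$ and $\eps=1/(10N^4)$. Put
\[
h(y)=\cos\log(1+|\log y|),\qquad
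F(x,y)=\Bigl(x-1+\eps xh(y),\,-\frac{\eps x^2}{y}\Bigr)\quad(y>0),
\]
and $F(0,0)=(-1,0)$. Since $|h'|\le1/y$, the barrier $1/y$ controls $h$. By Lemma \ref{layer} with $V=P=P_L$, and Lemma \ref{ext}, $F$ extends to a maximal monotone, $N$-cyclically monotone operator $A$ with domain in the closed upper half-plane. The origin lies in $\dom A\cap\dom B$. We claim that for every $t>0$ the cluster points of $\bigl(P_LS_A(t/k)\bigr)^k(0,0)$ fill the segment
\[
\Bigl\{\Bigl(\frac{1-e^{-at}}{a},\,0\Bigr):1-\eps\le a\le1+\eps\Bigr\}.
\]

For $y_0>0$, the trajectory $(x(s),y(s))=S_A(s)(x_0,y_0)$ solves $u'=-F(u)$, that is,
\[
x(\tau)=x_0+\int_0^\tau\bigl(1-x-\eps xh(y)\bigr)ds,\qquad
y(\tau)^2=y_0^2+2\eps\int_0^\tau x^2\,ds .
\]
If $x_0\ne0$, these identities persist at $y_0=0$, by continuity of $S_A$ and dominated convergence. In that case $y(r\tau)/\sqrt\tau$ has a positive limit as $\tau\to0$, for each $r\in(0,1]$. Hence $h(y(r\tau))-h(\sqrt\tau)\to0$, and
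\[
G_\tau(x_0,0)=\bigl(x_0-1+\eps x_0h(\sqrt\tau),\,0\bigr)+o(1).
\]
Cluster points of $G_\tau$ as $\tau\to0$ have domain in $L$, because $\dist(v,L)\le\tau|G_\tau v|$. So if $\tau_j\to0$ and $h(\sqrt{\tau_j})\to c$, then $(*)$ shows that $G_{\tau_j}$ converges to $((1+\eps c)x-1,0)+\NC_L$. The numbers $\log(1+|\log\sqrt{t/k}\,|)$ tend to infinity with increments tending to zero. Thus every $c\in[-1,1]$ occurs along a subsequence of $\tau=t/k$, and the claim follows from Lemma \ref{chernoff}.
\end{example}

If only monotonicity is required, the divergence is typically as bad as it can be. For a closed convex set $Z\ni0$, let $X(Z)$ be the compact space of maximal monotone operators $A$ with $\dom A\subseteq Z$ and $0\in A0$. By the nonlinear Hille--Yosida theorem \cite[Chapter IV]{B}, the elements of $X(K)$ generate all the continuous contraction semigroups on closed convex subsets of $K$ that fix the origin.

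\begin{theorem}\label{universal}
Let $C,D$ be closed convex sets that contain $0$ and satisfy \eqref{sep}, and let $B=\NC_D$. For a residual set of $A\in X(C)$ we have $\overline{\dom A}=C$, and the following holds. For every $t>0$ and every $M\in X(K)$ there is a sequence $k_j\to\infty$ such that
\[
\Pi_{k_j}(t)z\to S_M(t)z\qquad\text{for all }z\in\overline{\dom M}.
\]
\end{theorem}

Here and in the next section we use the Yosida approximations
\[
A_\lambda=\{(z+\lambda a,a):(z,a)\in A\},\qquad\lambda\ge0 .
\]
For $\lambda>0$ these are Lipschitz monotone maps defined on all of $\R^n$.

\begin{proof}
Let $\mathcal F$ be the set of Lipschitz maps $F:\R^n\to\R^n$ such that $F(0)=0$ and $F-\alpha I$ is monotone for some $\alpha>0$. We first check that the operators $F+\NC_Z$, $F\in\mathcal F$, are dense in $X(Z)$. If $A\in X(Z)$ and $\lambda>0$, then $A_\lambda+\lambda I\in\mathcal F$. For $(z,a)\in A$ and $(v,b)\in\NC_Z$,
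\[
\ip{A_\lambda v+b-a}{v-z}\ge\lambda\ip{A_\lambda v-a}{A_\lambda v}\ge-\lambda|a|^2/4 .
\]
By maximality of $A$, every cluster point of $A_\lambda+\lambda I+\NC_Z$ as $\lambda\to0$ is contained in $A$, and so equals $A$. This proves the density.

Now let $F,\tilde F\in\mathcal F$, with a common constant $\alpha$. Let $V=\tilde F-F$ have Lipschitz constant $\Lambda$. With the functions \eqref{cutoff}, define on $\{y\ge0\}$ the locally Lipschitz field
\[
F_\delta=F+\theta_\delta(y)V-\ell^{-1}|V|^2\gamma_\delta(y)\,e .
\]
Given $\xi\in\R^n$, put $\rho=|V|\,|\ip{\xi}{e}|\sqrt{-\gamma_\delta'(y)}$. By \eqref{cutoff2}, almost everywhere
\[
\ip{\nabla F_\delta\,\xi}{\xi}\ge\alpha|\xi|^2-\frac{1+2\Lambda}{\ell}\,\rho|\xi|+\frac{\rho^2}{\ell}.
\]
The right side is nonnegative once $4\alpha\ell\ge(1+2\Lambda)^2$. So $F_\delta$ is monotone for small $\delta$. As $F_\delta(0)=0$, we have $F_\delta+\NC_C\in X(C)$.

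Since $F_\delta=F$ for $y\ge\sqrt\delta$, the test $(*)$ gives $F_\delta+\NC_C\to F+\NC_C$ as $\delta\to0$. On $K$, the difference $F_\delta-\tilde F$ is a multiple of $e$. So by \eqref{special} the pair $F_\delta+\NC_C$, $B$ has $G_\tau\to\tilde F+\NC_K$. Since $F$ was arbitrary, each $M=\tilde F+\NC_K$ satisfies \eqref{good} on a dense subset of $X(C)$. Choose a countable family of such $M$ that is dense in $X(K)$, and apply Lemmas \ref{baire} and \ref{chernoff}.
\end{proof}

\section{A Comparison with the Variational Sum}

The variational sum of $A$ and $B$ is the lower limit of the graphs of the maximal monotone operators $A_\lambda+B_\mu$, as $(\lambda,\mu)\to(0,0)$ with $\lambda,\mu\ge0$ and $\lambda+\mu>0$. It equals $A+B$ when that operator is maximal. For subdifferentials $\partial\varphi$ and $\partial\psi$ with $\varphi+\psi$ proper, it equals $\partial(\varphi+\psi)$ \cite{ABT}. In the latter case Kato and Masuda \cite{KM} showed that both \eqref{prod} and the resolvent products
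\begin{equation}\label{res}
\Bigl(\bigl(I+\tfrac tkB\bigr)^{-1}\bigl(I+\tfrac tkA\bigr)^{-1}\Bigr)^kz
\end{equation}
converge to the semigroup of $\partial(\varphi+\psi)$. We now show that the two products can have different limits. The reason is that the flow of $A$ and its resolvent may leave the boundary of $\dom A$ along disjoint curves, and Lemma \ref{layer} allows different tangential fields on the two.

\begin{theorem}\label{differ}
Let $N\ge2$. Write points of $\R^4$ as $(x,y)\in\R\times\R^3$, and let $L=\R\times\{0\}$ and $B=\NC_L$. There are a maximal monotone, $N$-cyclically monotone operator $A$ with $0\in\dom A$, and a number $\omega>1$, with the following properties.

{\rm(i)} For every $z\in L$, the products \eqref{prod} converge to the solution on $L$ of $x'=1-\omega x$ starting at $z$.

{\rm(ii)} The variational sum of $A$ and $B$ is the maximal monotone operator $(x-1,0)+\NC_L$. For every $z\in L$, the products \eqref{res} converge to the solution on $L$ of $x'=1-x$ starting at $z$.
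\end{theorem}

\begin{proof}
For a small $\kappa>0$ and $s>0$, set
\[
\phi_1(s)=s^2,\qquad\phi_2(s)=s^2(1+\kappa\cos\log s),\qquad\phi_3(s)=s^2(1+\kappa\sin\log s),
\]
and $g_j=1/\phi_j'$. As $\kappa\to0$, the functions $sg_j$, $s^2g_j'$ and $s^3g_j''$ converge uniformly to $1/2$, $-1/2$ and $1$. Fix $\kappa<1/2$ so small that each $\phi_j$ is an increasing bijection of $(0,\infty)$, and
\[
\tfrac14\le sg_j\le1,\qquad g_j''>0,\qquad-g_j'\ge\max\{g_j^2,\,1/(4s^2)\}.
\]
Then the $g_j$ are barriers. Consider the following subsets of $(0,\infty)^3$:
\begin{align*}
\Gamma&=\{y:\phi_1(y_1)=\phi_2(y_2)=\phi_3(y_3)\},\\
\Gamma'&=\{y:y_1\phi_1'(y_1)=y_2\phi_2'(y_2)=y_3\phi_3'(y_3)\}.
\end{align*}

These sets are disjoint. At a common point, each ratio $y_j\phi_j'(y_j)/\phi_j(y_j)$ would equal $2$, so that $\sin\log y_2=\cos\log y_3=0$. This forces $|\log y_2-\log y_3|\ge\pi/2$. But $\phi_2(y_2)=\phi_3(y_3)$ gives $|\log y_2-\log y_3|\le\frac12\log3$.

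Take logarithms in each coordinate. The sets $\log\Gamma$ and $\log\Gamma'$ are closed, lie within bounded distance of the diagonal, and are invariant under translation by $2\pi(1,1,1)$. By compactness, their distance is at least some $\rho\in(0,1]$. The function
\[
h(y)=\tfrac12\min\{\rho,\ \dist(\log y,\log\Gamma')\}
\]
equals $\rho/2$ on $\Gamma$ and vanishes on $\Gamma'$. It is $\frac12$-Lipschitz in $\log y_j$, so $g_j$ controls it in the $j$th variable.

Let $\eps=1/(30N^4)$. For $y\in(0,\infty)^3$ put
\[
F(x,y)=\bigl(x-1+\eps xh(y),\ -\eps x^2g_1(y_1),\ -\eps x^2g_2(y_2),\ -\eps x^2g_3(y_3)\bigr),
\]
and put $F(0)=-e_0$, where $e_0=(1,0,0,0)$. By Lemma \ref{layer} with $m=3$ and $V=P=P_L$, and Lemma \ref{ext}, $F$ extends to a maximal monotone, $N$-cyclically monotone operator $A$ with domain in $\R\times[0,\infty)^3$. Set $\omega=1+\eps\rho/2$.

To prove (i), let $x(s)$ solve $x'=1-\omega x$ with $x(0)=x_0$. This function vanishes at most once, so for $s>0$ we can define
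\[
y_j(s)=\phi_j^{-1}\Bigl(\eps\int_0^sx(r)^2\,dr\Bigr)>0 .
\]
Then $y(s)\in\Gamma$ and $y_j'=\eps x^2g_j(y_j)$. Thus $u=(x,y)$ solves $u'=-F(u)$ for $s>0$, and it tends to $(x_0,0)$ as $s\to0$. By uniqueness and continuity of the semigroup, $u(s)=S_A(s)(x_0,0)$. Hence $T_\tau(x_0,0)=(x(\tau),0)$, and $\Pi_k(t)(x_0,0)=(x(t),0)$ for every $k$.

To prove (ii), write $M=(x-1,0)+\NC_L$. Given $x\ne0$ and $\nu>0$, choose $y_j>0$ with $y_j\phi_j'(y_j)=\nu\eps x^2$. Then $y\in\Gamma'$ and $y_j^2\le\nu\eps x^2$, and
\begin{equation}\label{point}
a=(x-1,\,-y/\nu)\in A(x,y).
\end{equation}
Take $\nu=\lambda+\mu$, and set
\[
u=(x,y)+\lambda a=\bigl(x+\lambda(x-1),\ \mu y/\nu\bigr).
\]
Then $a\in A_\lambda u$ and $(0,y/\nu)\in B_\mu u$, also when $\lambda$ or $\mu$ is zero. So $(x-1,0)\in(A_\lambda+B_\mu)u$, and $u\to(x,0)$ as $\nu\to0$.

Next, let $\alpha\in A_\lambda v$ and $\beta\in B_\mu v$. Since $(0,-e_0)\in A$, we have $\ip{\alpha+e_0}{v-\lambda\alpha}\ge0$. Also $v-\mu\beta\in L$ and $\ip{\beta}{v-\mu\beta}=0$. Adding these relations gives
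\[
\dist(v,L)^2\le\mu^2|\beta|^2\le\mu\bigl(\ip{\alpha+\beta+e_0}{v}+\lambda/4\bigr).
\]
Therefore every cluster point of $A_\lambda+B_\mu$ as $(\lambda,\mu)\to(0,0)$ has domain in $L$. By $(*)$, $A_\lambda+B_\mu\to M$, so $M$ is the variational sum.

Finally, let $\tilde G_\tau=\bigl(I-P_L(I+\tau A)^{-1}\bigr)/\tau$. By \eqref{point} with $\nu=\tau$,
\[
\tilde G_\tau\bigl(x+\tau(x-1),0\bigr)=(x-1,0)\qquad(x\ne0).
\]
Moreover $\dist(v,L)\le\tau|\tilde G_\tau v|$ for all $v$. So $\tilde G_\tau\to M$ by $(*)$, and Lemma \ref{chernoff} gives the limit of \eqref{res}.
\end{proof}

\begin{remark}
The two limits differ for every $t>0$ at the initial point $z=0$, which lies in $\dom A\cap\dom B$. We do not claim that four is the smallest dimension in which this can happen.
\end{remark}

\end{document}
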